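# Scalar curvature, the p-spectrum and parabolicity of open 3-manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Results

Throughout, $(M,g)$ is a complete, connected, noncompact Riemannian 3-manifold without boundary. Its scalar curvature is $S$, the distance to a fixed point is $r$, and $x_-=\max(-x,0)$. For open $U\subset M$ put
$$\Lambda_p(U)=\inf_{0\ne f\in C_c^\infty(U)}\frac{\int|\nabla f|^p}{\int|f|^p}.$$
Thus $\Lambda_2$ is the bottom of the spectrum. Hyperbolic 3-space of curvature $-K$ has $\Lambda_p=(2\sqrt K/p)^p$. Testing with $|f|^{s/p}$ and using Hölder's inequality gives
$$p\,\Lambda_p^{1/p}\le s\,\Lambda_s^{1/s}\qquad(1\le p\le s).\tag{1}$$
So comparison with hyperbolic space becomes stronger as $p$ increases.

**Previous results.** Cheng [Ch] proved $\Lambda_2\le K$ when $\mathrm{Ric}\ge-2K$. The best results I know under a scalar curvature bound are due to Munteanu and Wang [MW2], improving [MW1]. If $M$ has finitely many ends and $b_1(M)<\infty$, they prove:

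- $S\ge-6K$ implies $\Lambda_2(M)\le K$.
- $S\ge1$ implies that $M$ is parabolic, that is, it has no positive Green's function.

They remark that $S\ge c/(1+r)$ suffices for the second statement and leave the optimal decay open. Dirac operator methods [Da, WZ, Li] bound $\Lambda_2$ in all dimensions under index-theoretic hypotheses.

**New results.** Consider two topological conditions.

**(T1)** $b_1(M)<\infty$, and $M$ has at most countably many ends.

**(T2)** The Poincaré duals of the two-sided embedded spheres and projective planes span a finite-dimensional subspace of $H^1_c(M;\mathbb R)$.

Condition (T1) contains the hypothesis of [MW2]. Condition (T2) allows $b_1=\infty$ and uncountably many ends. It holds, for example, for orientable irreducible manifolds and for the connected sum of 3-tori along a ray.

**Theorem A.** *Suppose $M$ satisfies (T1) or (T2), and $(S+6K)_-\in L^{3/2}(M)$ for some $K\ge0$. Then*
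$$\Lambda_p(M)\le\Big(\frac{2\sqrt K}{p}\Big)^p\qquad\text{for all }1\le p\le3.$$
*If $M$ has infinite volume, the same bound holds for the complement of any compact set.*

The constant is sharp for every $p$. The range $2<p\le3$ is new even for metrics on $\mathbb R^3$ with $S\ge-6K$.

**Theorem B.** *Let $k:[0,\infty)\to[0,\infty)$ be continuous.*

1. *If $M$ satisfies (T1) or (T2), $(S-k(r))_-\in L^{3/2}(M)$ and $\int_0^\infty k=\infty$, then $M$ is parabolic.*
2. *If $k$ is nonincreasing and $\int_0^\infty k<\infty$, then $\mathbb R^3$ has a complete nonparabolic metric with $S\ge0$ everywhere and $S\ge k(r)$ outside a compact set.*

This settles the decay question of [MW2]. For instance, the lower bound $1/(r\log r)$ at infinity forces parabolicity, while $1/(r\log^{1+\varepsilon}r)$ does not.

The last theorem determines exactly which orientable manifolds carry counterexamples to the two statements of [MW2].

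**Theorem C.** *For a connected orientable open 3-manifold $M$, the following are equivalent.*

- *(a) $M$ has a complete metric with $S\ge-6K$ and $\Lambda_2>K$, for some $K\ge0$.*
- *(b) $M$ has a complete nonparabolic metric with $S\ge1$.*
- *(c) $M$ has a complete metric with $S\ge1$ and $\Lambda_2>0$.*
- *(d) $M$ is a connected sum of spherical space forms along a locally finite graph, and (T1) fails.*

Here $S^3$ counts as a space form, and graphs may have loops and multiple edges. I do not treat $p>3$ or the equality case of Theorem A.

**Method and credit.** Theorems A and B follow from one weighted form of Stern's level set inequality [St]. Level sets were applied to the bottom spectrum in [MW1], and were combined with $L^{3/2}$ curvature bounds in [Ca]. We control the outer boundary term by Hadamard's variation of capacity. This is in the spirit of You and Zhang [YZ], who used Dirichlet Green functions on filled exhaustions for topological problems. To discard unwanted ends we use the equation and boundary condition of Hirsch, Kazaras and Khuri [HKK], with a potential of the kind used for Gromov's $\mu$-bubbles.

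## 2. Exhaustions and potentials

A *region* is a closed subset of $M$ that is a smooth 3-dimensional submanifold with compact boundary. A region is *parabolic* if it carries compactly supported Lipschitz cutoffs, equal to $1$ on any prescribed compact subset, with arbitrarily small Dirichlet energy. For $M$ itself this is a standard characterization of parabolicity. Regions of finite volume are parabolic.

For Theorem A, call a region *small* if it has finite volume. For Theorem B, call it *small* if it is parabolic. Both notions pass to subregions and finite disjoint unions, and are unaffected by compact changes.

In Sections 2 and 3, $M$ is not small and satisfies a fixed one of (T1), (T2). Fix a smooth proper $\rho:M\to[0,\infty)$ with $|\nabla\rho|\le2$.

**Lemma 1.** *Outside any given compact set there is a connected region $E$, not small, with boundary $\Gamma\ne\emptyset$ and the following property. For large regular values $R$ of $\rho$ there are connected small regions $\Omega_R$, increasing to $E$, with*
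$$\partial\Omega_R=\Gamma\sqcup\Sigma_R,\qquad\emptyset\ne\Sigma_R\subset\{\rho=R\}.$$
*On each interval of regular values, $\Sigma_R$ moves outward by the flow of $\nabla\rho/|\nabla\rho|^2$. Moreover:*

- *under (T1), $\overline{E\setminus\Omega_R}$ is connected;*
- *under (T2), $\Omega_R$ is compact and all components of $\overline{E\setminus\Omega_R}$ are unbounded.*

*Proof.* Once $E$ is chosen, let $C_R$ be the component of $E\cap\{\rho\le R\}$ containing $\Gamma$, for large $R$.

Under (T2), take any connected non-small region $E\neq M$ outside the given compact set. Let $\Omega_R$ be the union of $C_R$ and the compact components of $\overline{E\setminus C_R}$.

Under (T1), call an end *large* if no region that is a neighborhood of it is small. By compactness of the space of ends, a region containing no large end is small. So the large ends form a nonempty, closed, countable set, which has an isolated point by Baire's theorem. Choose $E$ containing exactly one large end. Let $\Omega_R$ be the union of $C_R$ and all components of $\overline{E\setminus C_R}$ except the one containing that end. ∎

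Let $w$ be a bounded harmonic function on $\Omega_R$, smooth up to the boundary. Caccioppoli's inequality with the parabolic cutoffs shows that $w$ has finite energy. The same cutoffs give
$$\int_{\Omega_R}\langle\nabla f,\nabla w\rangle=\int_{\partial\Omega_R}f\,\partial_nw\tag{2}$$
for bounded $f$ of finite energy, where $n$ is the outward normal. Taking $f=(w-\max_{\partial\Omega_R}w)_+$ gives the maximum principle.

By exhaustion, there is therefore a unique bounded harmonic function $v_R$ on $\Omega_R$ with $v_R=1$ on $\Gamma$ and $v_R=0$ on $\Sigma_R$. Put
$$c(R)=\int_{\Omega_R}|\nabla v_R|^2=\int_\Gamma|\nabla v_R|=\int_{\Sigma_R}|\nabla v_R|.$$
Applying (2) to functions of $v_R$ gives, for Borel $\psi\ge0$,
$$\int_{\Omega_R}\psi(v_R)|\nabla v_R|^2=c(R)\int_0^1\psi.\tag{3}$$

The $v_R$ increase to a positive harmonic function $v_\infty$, and converge smoothly on compact subsets of $E$. On $\Gamma$, the function $|\nabla v_R|$ decreases with $R$, so $c(R)$ decreases to $c_\infty=\int_\Gamma\partial_nv_\infty$. If $c_\infty=0$, then $v_\infty\equiv1$. In that case $E$ is parabolic, as one sees by multiplying $\min(2v_R,1)$ by cutoffs on $\Omega_R$.

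**Lemma 2.** $\displaystyle\liminf_{R\to\infty}\int_{\Sigma_R}|\nabla v_R|^2=0.$

*Proof.* For $R'>R$, apply (2) on $\Omega_R$ to $v_R$ and $v_{R'}$ in both orders. This gives
$$c(R)-c(R')=\int_{\Sigma_R}v_{R'}|\nabla v_R|.$$
Let $R'\downarrow R$. The boundary Schauder estimates near $\Sigma_{R'}$ are uniform, so $v_{R'}=O(R'-R)$ on $\Sigma_R$. Hence $v_{R'}\to v_R$ uniformly on $\Omega_R$, and in $C^1$ up to $\Sigma_R$. Taylor expansion along the flow of Lemma 1 gives $v_{R'}/(R'-R)\to|\nabla v_R|/|\nabla\rho|$ uniformly on $\Sigma_R$. Thus the right derivative of $c$ satisfies
$$-c'(R)\ge\frac12\int_{\Sigma_R}|\nabla v_R|^2.$$
Regular values have full measure, and $c$ is positive and nonincreasing. So the right side is integrable in $R$. ∎

## 3. The weighted inequality

For $0<\delta\le1$ define the following functions of $t\ge0$:
$$\eta=1-\big(1+\sqrt{t/\delta}\big)e^{-\sqrt{t/\delta}},\qquad\beta=\frac1{t+9\delta},$$
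$$\xi=\eta'+\tfrac32\beta\eta,\qquad\omega=-\xi'-\tfrac34\beta^2\eta.$$
Then $\eta(0)=0$, $0\le\eta\le1$ and $\eta'=e^{-\sqrt{t/\delta}}/(2\delta)$. Also $\xi>0$ and $\xi(0)=1/(2\delta)$. Direct computation gives
$$\omega=\eta'\Big(\frac1{2\sqrt{t\delta}}-\frac3{2(t+9\delta)}\Big)+\frac{3\eta}{4(t+9\delta)^2}.\tag{4}$$
The bracket is positive because $t+9\delta\ge6\sqrt{t\delta}$. Hence $\omega\ge\eta/150$ on $(0,1]$. Young's inequality then gives, for $q,W\ge0$ and $t\in(0,1]$,
$$\tfrac12\eta\,qW\le\varepsilon\,\omega W^3+C_\varepsilon q^{3/2},\tag{5}$$
with $C_\varepsilon$ independent of $\delta$.

**Proposition 3.** *Write $\Omega=\Omega_R$, $\Sigma=\Sigma_R$ and $v=v_R$. Suppose $S\ge k(r)-q$ on $\Omega$, where $k\ge0$ is continuous with unbounded support and $0\le q\in L^{3/2}(\Omega)$. Then*
$$\int_\Omega\Big(\omega(v)|\nabla v|^3+\tfrac12\eta(v)S|\nabla v|\Big)\le C+\frac1{2\delta}\int_\Sigma|\nabla v|^2,\tag{6}$$
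*where $C$ is independent of $R,\delta,k,q$.*

By (5), the integrand is bounded below by an integrable function.

*Proof.* **Step 1: a compact problem.** If $\Omega$ is compact, set $D=\Omega$, $B=\emptyset$, $h=0$ and $u=v$, and go to Step 2. Otherwise fix a connected compact $Q\subset\Omega$ containing a neighborhood of $\partial\Omega$.

The function $k$ is positive on some interval beyond $\max_Qr$. Take a sufficiently close smooth approximation $\tilde r$ of $r$ with $|\nabla\tilde r|\le2$. There is then a nonzero smooth bump function $k_0\ge0$, supported beyond $\max_Q\tilde r$, with $k_0(\tilde r)\le k(r)$. The solution of $4\theta'=\theta^2+k_0$ that vanishes to the left of $\operatorname{supp}k_0$ blows up at some finite $s_0$.

Choose a regular value $s_1>s_0$ of $\tilde r$, and let $D$ be the component of $\Omega\cap\{\tilde r\le s_1\}$ containing $Q$. Write $\partial D=\Gamma\sqcup\Sigma\sqcup B$. Let $H$ be the mean curvature of $\partial D$, and put $L=\max_B|H|$.

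Multiply the right side of the ODE by a cutoff in $\theta$ that equals $1$ on $[0,L]$. The new solution is global and satisfies $\theta(s_1)\ge L$. So $h=\theta(\tilde r)\ge0$ is smooth, and
$$h=0\text{ on }Q,\qquad h\ge|H|\text{ on }B,\qquad2|\nabla h|\le h^2+k(r).\tag{7}$$

Let $B_j$ be the components of $B$. For constants $t_j\in[0,1]$, solve
$$\Delta u=-h|\nabla u|\text{ in }D,\qquad u|_\Gamma=1,\quad u|_\Sigma=0,\quad u|_{B_j}=t_j.$$
A solution satisfies a linear equation $\Delta w+\langle V,\nabla w\rangle=0$ with $|V|\le h$, and so does the difference of two solutions. Hence the maximum principle, Hopf's lemma and $W^{2,s}$ estimates apply, and the Leray–Schauder theorem gives a unique solution (cf. [HKK]). It is nondecreasing in the $t_j$ and depends continuously on them in $C^1$.

The solution lies in $W^{3,s}(D)$ for all $s<\infty$ and is smooth where $\nabla u\ne0$. Sard's theorem holds for $W^{3,s}$ functions in dimension three when $s>3$ [Fi]. So almost every value of $u$ is regular.

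The tuples $(t_j)$ with $\partial_nu\ge0$ on $B$ form a compact set containing $(1,\dots,1)$. Choose one minimizing $\sum t_j$. Hopf's lemma gives $t_j>0$. Moreover,
$$\partial_nu\text{ vanishes somewhere on each }B_j.\tag{8}$$
Otherwise we could lower $t_j$ slightly. This keeps $\partial_nu>0$ on $B_j$ and, by comparison, does not decrease $\partial_nu$ on the other components.

**Step 2: the level sets.** Let $t\in(0,1)$ be a regular value different from all $t_j$. Then $Z=\{u=t\}$ is a closed two-sided surface. We claim that $\chi(Z)\le2m_0$, where $m_0$ depends only on $M$ and $\Gamma$.

Assume (T1). Every component of $D\setminus Z$ meets $\Gamma\cup\Sigma$. If one did not, $u$ would attain on it a maximum or minimum different from $t$. By the strong maximum principle this happens along some $B_j$, and then Hopf's lemma contradicts (8).

Since $\Sigma$ lies in the connected set $\overline{E\setminus\Omega}$, it follows that $M\setminus Z$ has at most $b_0(\Gamma)+1$ components. The dual graph of $Z$ in $M$ has first Betti number at most $b_1(M)$. So $Z$ has at most $b_1(M)+b_0(\Gamma)$ components.

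Assume (T2), so that $u=v$. Let $Z'$ be the union of the components of $Z$ with positive Euler characteristic. A bounded component of $M\setminus Z'$ missing $\Gamma$ would lie in $\Omega$, by Lemma 1. Then $v\equiv t$ on it, which is impossible. So there are at most $b_0(\Gamma)$ bounded components.

A linear relation in $H^1_c$ among the components of $Z'$ is given by the jumps of a locally constant function on $M\setminus Z'$ with bounded support. The space of relations therefore has dimension at most $b_0(\Gamma)$. Now (T2) bounds the number of components of $Z'$, which proves the claim.

**Step 3: a pointwise inequality.** Put $W=|\nabla u|$. Where $W>0$, let $\nu=\nabla u/W$ and $a=\nabla^2u(\nu,\nu)=\partial_\nu W$, and let $\kappa$ be the Gauss curvature of the level set. The Gauss equation reads
$$2\,\mathrm{Ric}(\nabla u,\nabla u)=(S-2\kappa)W^2+(\Delta u)^2-2a\Delta u-|\nabla^2u|^2+2|\nabla W|^2.$$
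Substituting this and $\Delta u=-hW$ in Bochner's formula gives
$$\Delta W=\frac{|\nabla^2u|^2}{2W}+\frac12(S-2\kappa+h^2)W-\langle\nabla h,\nabla u\rangle.$$

From now on the weights are evaluated at $u$. Expanding $|\nabla^2u-\beta W^2(\tfrac32\nu\otimes\nu-\tfrac12g)|^2\ge0$ and using $\Delta u\le0$ gives
$$\frac{|\nabla^2u|^2}{2W}\ge\tfrac32\beta Wa-\tfrac34\beta^2W^3.$$
The vector field $X=\eta\nabla W-\xi W\nabla u$ satisfies
$$\operatorname{div}X=\eta\Delta W-\tfrac32\beta\eta Wa-\xi'W^3+\xi hW^2.$$
Combining the last three formulas,
$$\operatorname{div}X\ge G-\eta\kappa W,\qquad G:=\omega W^3+\tfrac12\eta\,(S+h^2-2|\nabla h|)W.\tag{9}$$

**Step 4: integration.** Let $W_\sigma=(W^2+\sigma^2)^{1/2}$ and $X_\sigma=\eta\nabla W_\sigma-\xi W\nabla u$. Since $\Delta u$ is Lipschitz, Bochner's formula gives $W_\sigma\Delta W_\sigma\ge-C'W$ almost everywhere, with $C'$ independent of $\sigma$. Hence $\operatorname{div}X_\sigma\ge0$ almost everywhere on $\{W=0\}$, and $\operatorname{div}X_\sigma\ge-C''u^{-1/2}$ on $D$. The function $u^{-1/2}$ is integrable, by Hopf's lemma on $\Sigma$.

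On $\partial D$ we have $\partial_nW_\sigma=\partial_nu\,(\Delta u-H\partial_nu)/W_\sigma$. Therefore:

- on $\Sigma$, $\langle X_\sigma,n\rangle=W^2/(2\delta)$;
- on $\Gamma$, $\langle X_\sigma,n\rangle\le|H|W$;
- on $B$, $\langle X_\sigma,n\rangle=-\eta(h+H)W^2/W_\sigma-\xi W^2\le0$.

The divergence theorem and Fatou's lemma give
$$\int_{\{W>0\}}\operatorname{div}X\le\int_\Gamma|H|W+\frac1{2\delta}\int_\Sigma W^2.$$
Apply the coarea formula to the integrable function $\operatorname{div}X-G$ on $\{W>0\}$. On the regular levels use (9), Gauss–Bonnet and Step 2. The result is
$$\int_DG\le4\pi m_0+\int_\Gamma|H|W+\frac1{2\delta}\int_\Sigma W^2.\tag{10}$$

**Step 5: the limit.** Let $Q$ exhaust $\Omega$. The functions $u$ take values in $[0,1]$ and are harmonic on $Q$. A subsequence converges smoothly on compact sets, up to $\partial\Omega$, and the limit is $v$ by uniqueness.

By (7) and (5), $G\ge-C_1q^{3/2}$, which is a fixed integrable function. So Fatou's lemma applies to (10). This gives (6), because $|\nabla v_R|$ on $\Gamma$ decreases with $R$. ∎

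By Lemma 2, for each $\delta$ we may fix $R=R(\delta)\ge1/\delta$ such that **the right side of (6) is at most $C+1$**. We use this choice in the next two sections.

## 4. Proof of Theorem A

If $M$ has finite volume, then $\Lambda_p(M)=0$. Otherwise take $E$ from Lemma 1, and let $\mu=\Lambda_3(\operatorname{int}E)^{1/3}$. By (1), it suffices to prove $\mu\le\frac23\sqrt K$. We may assume $\mu>0$.

Write $v=v_{R(\delta)}$, $\Omega=\Omega_{R(\delta)}$ and $c=c(R(\delta))$. Define
$$\phi(t)=\int_0^t\omega^{1/3},\qquad\Phi=\phi(v),$$
$$P=\int_\Omega\Phi^3,\qquad I=\int_\Omega|\nabla\Phi|^3=\int_\Omega\omega(v)|\nabla v|^3.$$

Since $\Omega$ has finite volume, Proposition 3 applies with $k=1$ and $q=(S-1)_-$, and $\int_\Omega|\nabla v|<\infty$. Now use (5) with $(S+6K)_-$ in place of $q$. For each $\varepsilon\in(0,1)$ we get
$$(1-\varepsilon)I\le3K\int_\Omega\eta(v)|\nabla v|+C_\varepsilon,\tag{11}$$
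with a new constant $C_\varepsilon$ independent of $\delta$. In particular $I<\infty$.

Indicating $\delta$ by a subscript, we have $\eta_\delta(t)=\eta_1(t/\delta)$ and $\phi_\delta(t)=\delta^{1/3}\phi_1(t/\delta)$. By (4):

- as $x\to0$, $\eta_1\sim x/2$, $\omega_1\sim\frac14x^{-1/2}$, and $\phi_1$ is comparable to $x^{5/6}$;
- as $x\to\infty$, $\eta_1\to1$, $\omega_1\sim\frac34x^{-2}$, and $\phi_1^3\sim\frac{81}4x$.

So $\Phi$ is bounded uniformly in $\delta$. Also, as $\delta\to0$,
$$J_1:=\int_0^1\frac{\eta^2}{\phi^3}\sim\frac4{81}\log\frac1\delta,\qquad J_2:=\int_0^1\phi\,\phi'^2\sim\frac94\log\frac1\delta.$$
The identity (3) and Hölder's inequality give
$$\int_\Omega\eta(v)|\nabla v|\le(cJ_1P)^{1/2},\qquad cJ_2=\int_\Omega\Phi|\nabla\Phi|^2\le I^{2/3}P^{1/3}.\tag{12}$$
Since $J_1/J_2\to(4/27)^2$, inequality (11) becomes
$$(1-\varepsilon)I\le\Big(\frac{4K}9+o(1)\Big)I^{1/3}P^{2/3}+C_\varepsilon.\tag{13}$$

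Extend $\Phi$ by zero to $E$. Multiply it by a fixed cutoff that vanishes near $\Gamma$ and equals $1$ outside a compact set. By completeness, the product lies in $W_0^{1,3}(\operatorname{int}E)$. Hence
$$\mu P^{1/3}\le I^{1/3}+C.\tag{14}$$

We claim that $I\to\infty$ as $\delta\to0$. If $I$ were bounded along a sequence, then $P$ would be bounded by (14), and $c\to0$ by (12). Then $v_\infty\equiv1$, so $\Phi^3\to81/4$ pointwise on $E$. Fatou's lemma would give $\operatorname{Vol}E<\infty$, a contradiction.

Divide (13) by $I$, use (14), and let $\delta\to0$. This gives $1-\varepsilon\le4K/(9\mu^2)$. Letting $\varepsilon\to0$ finishes the proof. ∎

## 5. Proof of Theorem B

**Part 1.** Suppose $M$ is nonparabolic, and take $E$ from Lemma 1. Then $c_\infty>0$. Proposition 3 and (5), with $q=(S-k(r))_-$, give
$$\int_{\Omega_R}\eta(v_R)\,k(r)|\nabla v_R|\le C\qquad\text{for }R=R(\delta).$$
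As $\delta\to0$, we have $\eta(v_R)\to1$ pointwise. By Fatou's lemma, $\int_Ek(r)|\nabla v_\infty|\le C$.

Fix $b>a>\max_\Gamma r$. Test $\Delta v_\infty=0$ against the compactly supported Lipschitz function $\int_r^\infty k\,1_{[a,b]}$. This gives
$$c_\infty\int_a^bk\le\int_Ek(r)|\nabla v_\infty|\le C.$$
Letting $b\to\infty$ contradicts $\int k=\infty$.

**Part 2.** For $r>0$ set
$$F(r)=\frac2{r^2}+16\int_0^\infty\frac{s\,k(s)}{(r+s)^2}\,ds,\qquad f=F^{-1/2}.$$
Restricting the integral to $s\le r$ gives $F\ge2k$. Fubini's theorem gives $\int_1^\infty F<\infty$. The Cauchy–Schwarz inequality gives $FF''\ge\frac32F'^2$, so $f$ is concave. Also $f$ increases to infinity and $f\le r/\sqrt2$, so $0\le f'\le1/\sqrt2$.

Let $y$ be a concave smoothing of $\min(r,1+f)$ at its single corner. The metric $dr^2+y^2g_{S^2}$ on $\mathbb R^3$ is smooth and complete. It is nonparabolic because $\int^\infty y^{-2}<\infty$. Its scalar curvature is
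$$S=\frac{2(1-y'^2)}{y^2}-\frac{4y''}y\ge0.$$
For large $r$ we have $S\ge(1+f)^{-2}\ge F/2\ge k$. ∎

## 6. Proof of Theorem C

Condition (c) implies (a) with $K=0$. It implies (b) because manifolds with $\Lambda_2>0$ are nonparabolic.

### Each of (a) and (b) implies (d)

By Theorems A and B, (T1) fails. For the decomposition we follow the filling argument of [GL, §10] and use two published results.

- **[BGS]** Let $M^3$ be complete and orientable. Suppose every loop in the universal cover $\tilde M$ contracts within a fixed distance of itself. Then $M$ is a connected sum of spherical space forms and copies of $S^2\times S^1$ along a locally finite graph.
- **[MPR, Theorem 2.8]** Let $0<\alpha<4$ and $\varepsilon>0$. Suppose a compact connected surface with nonempty boundary satisfies $\int(\alpha|\nabla\varphi|^2+(\kappa-\varepsilon)\varphi^2)\ge0$ for all $\varphi$ vanishing on the boundary. Then every point lies within a distance $d=d(\alpha,\varepsilon)$ of the boundary.

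A summand $S^2\times S^1$ is an $S^3$ vertex with a loop. So it suffices to verify the hypothesis of [BGS].

Assume (a). Take $w>0$ on $M$ with $\Delta w=-\Lambda_2w$, and lift it to $\tilde M$. Choose $\gamma\in(0,3)$ with $\varepsilon:=\gamma\Lambda_2-3K>0$, and put $f=\gamma\log w$.

Let $Z$ be a two-sided immersed surface that is stationary and stable for $\int e^f\,dA$. Then $H=-f_\nu$, and for compactly supported $\psi$,
$$\int_Ze^f(|\nabla\psi|^2-V\psi^2)\ge0,\qquad V=|A|^2+\mathrm{Ric}(\nu,\nu)-\nabla^2f(\nu,\nu).$$
The Gauss equation, $|A|^2\ge H^2/2$ and $\Delta f=-\gamma\Lambda_2-|\nabla f|^2/\gamma$ give
$$V\ge\varepsilon-\kappa+\Delta_Zf+\tfrac1\gamma|\nabla_Zf|^2+\big(\tfrac1\gamma-\tfrac14\big)f_\nu^2.$$
Substitute $\psi=e^{-f/2}\varphi$, integrate by parts and complete the square. We obtain
$$\int_Z\Big(\frac4{4-\gamma}|\nabla\varphi|^2+(\kappa-\varepsilon)\varphi^2\Big)\ge0.$$
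Here $4/(4-\gamma)<4$, so [MPR] applies. Under (b), take $f=0$, $\alpha=1$ and $\varepsilon=1/2$ instead.

Given a smooth embedded loop in $\tilde M$, choose a compact domain whose interior contains a null-homotopy and the closed $(2d+3)$-neighborhood of the loop. Modify $e^fg$ near the boundary of the domain to make that boundary convex. The loop then bounds a least-area disc (Morrey), which is immersed in its interior (Osserman, Gulliver).

Suppose the disc had a point at $g$-distance $d+1$ from the loop. A compact subsurface slightly larger than the intrinsic $d$-ball about that point would contradict [MPR]. So the disc lies within distance $d+1$ of the loop, as required.

### Condition (d) implies (c)

The construction is a version of Gromov–Lawson and Schoen–Yau surgery that also controls the spectrum.

**Lemma 4.** *There is a universal $\lambda_*>0$ with the following property. Let $(N,g)$ be a complete 3-manifold with $S>1$ and $\Lambda_2(N)>\lambda$, where $0<\lambda<\lambda_*$. Let $N'$ be the connected sum of $N$ with a spherical space form, or the result of joining two points of $N$ by a handle.*

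*Then $N'$ has a complete metric with $S>1$ and $\Lambda_2>\lambda$. It equals $g$ outside prescribed neighborhoods of the surgery points, and the new neck contains a round cylinder of length one.*

*Proof.* Here $r$ denotes the distance to the surgery points. Fix $\psi\ge0$, compactly supported in the prescribed neighborhoods, smooth off the points and equal to $r^{-1/2}$ near them. Put $z=\sqrt\varepsilon\,\psi$ and $g_\varepsilon=(1+z)^4g$.

For $r\le r_0$, with $r_0\le1/6$ small, we have $-8\Delta z\ge z/r^2$. So for $\varepsilon\le1/6$,
$$S(g_\varepsilon)>(1+z)^{-5}(1+z/r^2)\ge1.$$
The last inequality uses $(1+z)^5\le1+31z$ when $z\le1$, and $z/r^2=z^5/\varepsilon^2$ when $z\ge1$. On the rest of $\operatorname{supp}\psi$, the metrics $g_\varepsilon$ converge smoothly to $g$. Hence $S(g_\varepsilon)>1$ everywhere for small $\varepsilon$.

On $\{r\le\varepsilon\}$ put $\tau=\log(\varepsilon/r)$. The metric $\varepsilon^{-2}g_\varepsilon$ is uniformly bi-Lipschitz to $d\tau^2+g_{S^2}$, and differs from it by $O(e^{-\tau/2})$ in $C^2$. Use a cutoff to make it exactly cylindrical for $\tau\ge1/\varepsilon$, and truncate at $\tau=2/\varepsilon$.

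For a handle, glue the two tubes together. For a space form, perform the same construction on it with one fixed parameter, shrink the result to boundary radius $\varepsilon$, and attach it as a cap. In both cases $S>1$.

Let $f\in C_c^\infty(N')$, and let $\mathcal E$ be its $g_\varepsilon$-energy on $N_\varepsilon=\{r\ge\varepsilon\}$. Its $g$-energy there is at most $\mathcal E$. Extend $f|_{N_\varepsilon}$ across the $\varepsilon$-balls with total $g$-energy at most $C\mathcal E$. Since $\Lambda_2(N)>0$, the extension is bounded by $C\sqrt{\mathcal E}$ in $H^1(N)$, and so in $L^6$ near the surgery points. Hölder's inequality and the scaled trace inequality give
$$\int_{\{r=\varepsilon\}}f^2+\int_{\{\varepsilon\le r\le\sqrt\varepsilon\}}f^2\le o(1)\,\mathcal E,$$
uniformly in $f$ as $\varepsilon\to0$.

The logarithmic cutoff $\zeta$ rising from $0$ at $r=\varepsilon$ to $1$ at $r=\sqrt\varepsilon$ has $\|\nabla\zeta\|_{L^3}\to0$. Test $\Lambda_2(N)$ with $\zeta f$, and note that $z=o(1)$ for $r\ge\sqrt\varepsilon$. This yields
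$$\int_{N_\varepsilon}f^2\,dV_{g_\varepsilon}\le\big(\Lambda_2(N)^{-1}+o(1)\big)\mathcal E.$$

On the remaining part $U=N'\setminus N_\varepsilon$,
$$\int_Uf^2\le C_0\Big(\int_U|\nabla f|^2+\int_{\{r=\varepsilon\}}f^2\Big),$$
with $C_0$ universal once $\varepsilon$ is small. On the tubes, which have bounded length, this follows by integrating along the axis. On a cap, scaling gives $\int f^2\le C(\varepsilon^2\int|\nabla f|^2+\varepsilon\int_\partial f^2)$, and the boundary term is again controlled along the axis.

Thus $\Lambda_2(N')\ge\min(\Lambda_2(N),1/C_0)-o(1)$. Take $\lambda_*=1/C_0$. ∎

Now let $M$ be a connected sum along a graph $\mathcal G$ as in (d). The graph has the same ends and the same $b_1$ as $M$. Contracting a family of disjoint finite subtrees, and summing their vertex manifolds, does not change $M$. Neither does the inverse move. We use these moves to arrange that $\mathcal G$ contains a rooted binary tree.

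If $\mathcal G$ has uncountably many ends, so does a spanning tree. That tree contains a subdivided binary tree, and we contract the subdivisions.

If $b_1(\mathcal G)=\infty$, there are infinitely many disjoint cycles. Contract each to a vertex with a loop. By the star–comb lemma [Di, Lemma 8.2.2], infinitely many of these vertices are joined to one ray by disjoint paths. Contracting those paths and segments of the ray gives a ray $x_0x_1\dots$ with at least $2^{n+1}$ loops at $x_n$.

Next contract and re-expand the edges $x_nx_{n+1}$, first for even $n$ and then for odd $n$, so that $2^{n+1}$ loops at $x_n$ become edges from $x_n$ to $x_{n+1}$. Finally expand $x_n$ into a star with $2^n$ new leaves, and attach those edges to the leaves in the pattern of a binary tree.

In either case, contracting one edge at the root gives a trivalent tree $T\subset\mathcal G$. Move all nontrivial space form summands to new leaves, so that the vertices of $T$ carry $S^3$. The sum along $T$ is the universal cover of $(S^2\times S^1)\#(S^2\times S^1)$. As noted in [MW2], it has a periodic metric with $S>1$, and $\Lambda_2>0$ by Brooks's theorem [Br]. Fix $\lambda>0$ below both this value and $\lambda_*$.

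Add the remaining edges of $\mathcal G$ one at a time, in order of distance from a vertex of $T$. At each step apply Lemma 4 inside the relevant vertex pieces. Each piece is changed only finitely often, so the metrics stabilize on compact sets. The limit is a metric on $M$ with $S>1$ and $\Lambda_2\ge\lambda$. It is complete, because a divergent path crosses infinitely many necks, and their lengths have a positive lower bound. This proves (c). ∎

## References

- [BGS] F. Balacheff, T. Gil Moreno de Mora Sardà, S. Sabourau, *Complete 3-manifolds of positive scalar curvature with quadratic decay*, Math. Ann. 392 (2025).
- [Br] R. Brooks, *The fundamental group and the spectrum of the Laplacian*, Comment. Math. Helv. 56 (1981).
- [Ca] G. Carron, *Open 3-manifolds with non negative Ricci curvature in a spectral or integral sense*, arXiv:2603.01887.
- [Ch] S.-Y. Cheng, *Eigenvalue comparison theorems and its geometric applications*, Math. Z. 143 (1975).
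- [Da] H. Davaux, *An optimal inequality between scalar curvature and spectrum of the Laplacian*, Math. Ann. 327 (2003).
- [Di] R. Diestel, *Graph Theory*, Springer.
- [Fi] A. Figalli, *A simple proof of the Morse–Sard theorem in Sobolev spaces*, Proc. Amer. Math. Soc. 136 (2008).
- [GL] M. Gromov, H. B. Lawson, *Positive scalar curvature and the Dirac operator on complete Riemannian manifolds*, Publ. Math. IHÉS 58 (1983).
- [HKK] S. Hirsch, D. Kazaras, M. Khuri, *Spacetime harmonic functions and the mass of 3-dimensional asymptotically flat initial data for the Einstein equations*, J. Differential Geom. 122 (2022).
- [Li] D. Liu, *A sharp inequality relating scalar curvature, bottom spectrum, and the relative Â-cowaist on complete manifolds*, arXiv:2603.20864.
- [MPR] W. Meeks, J. Pérez, A. Ros, *Stable constant mean curvature surfaces*, Handbook of Geometric Analysis 1 (2008).
- [MW1] O. Munteanu, J. Wang, *Bottom spectrum of three-dimensional manifolds with scalar curvature lower bound*, J. Funct. Anal. 287 (2024).
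- [MW2] O. Munteanu, J. Wang, *Bottom spectrum and parabolicity of 3-manifolds with scalar curvature lower bound*, arXiv:2607.06508.
- [St] D. Stern, *Scalar curvature and harmonic maps to $S^1$*, J. Differential Geom. 122 (2022).
- [WZ] Jinmin Wang, B. Zhu, *Sharp bottom spectrum and scalar curvature rigidity*, arXiv:2408.08245.
- [YZ] J. You, H. Zhang, *Topological rigidity of contractible 3-manifolds and handlebody interiors under nonnegative scalar curvature*, arXiv:2607.25015.
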